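# Boosting Higgs discovery beyond the fat jet: tagging both beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for a heavy Higgs boson in $gg\to H\to ZZ\to\ell\ell jj$ reject $Z$+jets by tagging a fat jet. We show that a weight built from the radiation of each incoming parton raises the significance of every such analysis, whatever its tagger, and we determine the largest gain that can be guaranteed. At double-logarithmic accuracy and large boost this gain has a closed form. It grows exponentially with the radiation phase space, at more than twice the rate available from the total jet multiplicity.

## 1 Introduction

Since the discovery of the 125 GeV boson [1], the LHC experiments have been asking whether it has heavier partners. The decay $H\to ZZ$ is a natural place to look. Its four-lepton final state, the gold plated mode, is clean but rare [2].

Hackstein and Spannowsky [3] showed that subjet methods [4] make the semi-leptonic process

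$$pp\to H\to ZZ\to(\ell\ell)(jj) \tag{1}$$

competitive. For $m_H=300$–$600$ GeV and $10\ \mathrm{fb}^{-1}$ at 14 TeV they found $S/\sqrt B$ between 3.6 and 7.2, against 2.7 to 7.6 for four muons. The channel has since been searched by CMS, with $N$-subjettiness and a matrix-element discriminant [5], and by ATLAS [6]. Neural networks have improved jet tagging further [7], and its ultimate limit is being studied numerically [8]. These improvements rest on the leptons and the contents of the fat jet. To our knowledge, the searches use additional jets to define production categories, but not to separate gluon fusion from $Z$+jets.

The signal also differs from the background in its initial state. It is well known that initial-state radiation distinguishes $gg$ from $q\bar q$ annihilation, through inclusive observables [9], jet bins [10] or the jet multiplicity [11]. Related ideas are flavor tagging of the radiated jet [12] and numerical whole-event classifiers [13]. For a single jet, counting emissions is the best quark–gluon discriminant at leading logarithmic accuracy [14].

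The process in Eq. (1) poses two further problems. Its main background, $qg\to Zq$, already contains one incoming gluon, which can come from either beam. Moreover, the composition of the surviving background depends on the jet tagger.

We construct one weight that works for all taggers, and prove that no other weight guarantees a larger gain $G$ in significance. In terms of the radiation phase space $\lambda\simeq(\alpha_s/\pi)\ln^2(m_H/Q_0)$ above a minijet threshold $Q_0$, we find

$$G^2=e^{4\lambda/3}\sum_{k=-\infty}^{\infty}\frac{e^{-9\lambda}I_k(9\lambda)}{\cosh\!\big(k\ln\frac32\big)}\,, \tag{2}$$

where the $I_k$ are modified Bessel functions. The total jet multiplicity guarantees at most $G^2=e^{25\lambda/39}$, and binning in the leading-jet $p_T$ at most $G=1.04$. Eq. (2) also applies on top of the best possible jet tagger, so no progress in jet tagging can replace it.

Our results are analytic. Eq. (2) holds at double-logarithmic accuracy, for tree-level hard backgrounds at leading power in $m_Z/p_T$. We have performed no simulation and do not claim a detector-level reach.

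## 2 The gold plated mode

The four-lepton mode fixes our notation and provides a reference value. The ingredients of this section are known.

For signal and background densities $S$ and $B$, an event weight $W$ has the significance [15]

$$\mathcal S[W]=\frac{\int WS}{\sqrt{\int W^2B}}\,,\qquad \max_W\,\mathcal S[W]^2=\int\frac{S^2}{B}\,. \tag{3}$$

For a cut this is the usual $S/\sqrt B$. The maximum follows from the Cauchy–Schwarz inequality and is reached by $W=S/B$.

We work in a fixed bin of the mass and rapidity of the Higgs candidate. Let $J$ denote everything measured about its decay products. Let $X_+$ and $X_-$ denote the remaining radiation in two mirror-symmetric rapidity regions, one ahead of the candidate and one behind it. We use the following factorization property.

> **(F)** Given the hard scattering, $J$, $X_+$ and $X_-$ are independent. The density of $X_\pm$ is $p_g$ if the incoming parton on that side is a gluon, and $p_q$ if it is a quark or antiquark. The two densities have the same support.

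Define the single-beam likelihood ratios

$$\rho_\pm=\frac{p_q(X_\pm)}{p_g(X_\pm)}\,,$$

and write $\langle\cdot\rangle$ for the average with two incoming gluons. Then $\langle\rho_\pm\rangle=1$. The tree-level four-lepton background is $q\bar q\to ZZ$. By Eq. (3), the best radiation weight is $1/(\rho_+\rho_-)$, and it multiplies the significance by

$$G_0=\langle 1/\rho_+\rangle\ge1. \tag{4}$$

Color coherence gives (F) at double-logarithmic accuracy [16], that is, for $\alpha_s\to0$ at fixed $\alpha_sL^2$, with $L=\ln(m_H/Q_0)$. Flavor-changing splittings, and radiation passing between the beam regions and a jet of fixed radius, enter at order $\alpha_sL$. In this limit each incoming parton emits primary gluons as a Poisson process. Their mean number is

$$\mu_g=C_A\lambda,\qquad \mu_q=C_F\lambda,\qquad \lambda=\frac2\pi\int_{k_T>Q_0} dy\,\frac{dk_T}{k_T}\,\alpha_s(k_T), \tag{5}$$

with $C_A=3$ and $C_F=4/3$. The integral covers one region. For fixed coupling and $0<y<\ln(m_H/k_T)$ it gives $\lambda=\alpha_sL^2/\pi$.

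To this accuracy the number $N$ of primary gluons is the number of minijets with a radius of order one. Given $N$, their momenta and subsequent showers are distributed identically for the two parents. Hence

$$\rho=e^{\mu_g-\mu_q}\left(\frac{\mu_q}{\mu_g}\right)^{N}, \tag{6}$$

and the count carries all the information, as it does inside a jet [14]. Summing the Poisson series gives

$$G_0=\exp\frac{(\mu_g-\mu_q)^2}{\mu_q}=e^{25\lambda/12}. \tag{7}$$

## 3 The semi-leptonic channel

We sort the backgrounds by their incoming partons, $ij=gg,\,qg,\,gq,\,qq$, where $q$ includes antiquarks. The $ZZ$ and $WZ$ continua and $q\bar q\to Zg$ belong to the last class. The variable $J$ now includes the leptons and every constituent of the fat jet. Under (F), the gluon-fusion signal and the background have the densities

$$S(J)\,p_g(X_+)\,p_g(X_-),\qquad \sum_{ij}B_{ij}(J)\,p_i(X_+)\,p_j(X_-).$$

We write $B=\sum_{ij}B_{ij}$. The first three steps below hold for arbitrary $p_g$ and $p_q$.

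**Fat jet.** We start from any weight $u(J)$ with $0<\mathcal S[u]<\infty$. It may be the selection of Ref. [3], a matrix-element discriminant, a neural network, or the ideal ratio $S(J)/B(J)$. The background it leaves has the composition

$$\beta_{ij}=\frac{\int u^2B_{ij}}{\int u^2B}\,.$$

We require only an upper bound $\beta_{gg}\le\phi<1$. We show below that $\phi$ is power suppressed at large boost.

Multiplying $u$ by a radiation weight $w(X_+,X_-)$ gives

$$\mathcal S[uw]^2=\mathcal S[u]^2\,\frac{\langle w\rangle^2}{\sum_{ij}\beta_{ij}M_{ij}}\,, \tag{8}$$

where

$$M_{gg}=\langle w^2\rangle,\quad M_{qg}=\langle\rho_+w^2\rangle,\quad M_{gq}=\langle\rho_-w^2\rangle,\quad M_{qq}=\langle\rho_+\rho_-w^2\rangle .$$

**Two-beam weight.** Our main result is that the weight

$$w=\frac{1}{\phi+\frac12(1-\phi)(\rho_++\rho_-)} \tag{9}$$

satisfies, for every such $u$,

$$\mathcal S[uw]\ \ge\ G\,\mathcal S[u],\qquad G^2\equiv\langle w\rangle, \tag{10}$$

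with $G>1$ unless $p_q=p_g$.

To prove this, take any decreasing function $h$. Since $\langle\rho\rangle=1$,

$$\langle\rho\,h(\rho)\rangle-\langle h(\rho)\rangle=\big\langle(\rho-1)\,[h(\rho)-h(1)]\big\rangle\le0 .$$

The function $w^2$ is symmetric in $\rho_\pm$ and decreases in each. Applying the inequality to one beam at a time gives

$$M_{qq}\le M_{qg}=M_{gq}\le M_{gg}.$$

Together with $\beta_{gg}\le\phi$, this implies

$$\sum_{ij}\beta_{ij}M_{ij}\le\phi M_{gg}+\frac{1-\phi}{2}\,(M_{qg}+M_{gq})=\Big\langle w^2\,\frac1w\Big\rangle=\langle w\rangle .$$

Inserting this into Eq. (8) proves Eq. (10). Finally $\langle1/w\rangle=1$, so Jensen's inequality gives $\langle w\rangle\ge1$. Equality requires $\rho_++\rho_-$ to be constant, and by independence this means $p_q=p_g$.

The proof also tolerates quark flavors that radiate differently. If $\rho$ is defined with one reference flavor and is stochastically larger for the others, their moments $M_{ij}$ only decrease.

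**Optimality.** By Eq. (3), the best weight on the whole event, not necessarily a product, reaches

$$\mathcal S_{\rm event}^2=\int dJ\,S(J)^2\left\langle\frac1{B_{gg}+B_{qg}\rho_++B_{gq}\rho_-+B_{qq}\rho_+\rho_-}\right\rangle . \tag{11}$$

The best weight on the leptons and the fat jet reaches $\mathcal S_{\rm jet}^2=\int S^2/B$.

Consider the admissible background

$$B_{gg}=\phi B,\qquad B_{qg}=B_{gq}=\tfrac12(1-\phi)B,\qquad B_{qq}=0 .$$

Eq. (11) then equals $\langle w\rangle\,\mathcal S_{\rm jet}^2$. No analysis can therefore guarantee a factor larger than $G$. This is a least favorable distribution in the sense of robust statistics [17]. For $\phi=0$ it is the dominant physical process $qg\to Zq$, with the quark equally likely to come from either beam.

For any other composition, convexity of $1/x$ bounds Eq. (11) by $G_0^2\,\mathcal S_{\rm jet}^2$. Applying Eq. (10) to $u=S/B$, we obtain

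$$G\le\frac{\mathcal S_{\rm event}}{\mathcal S_{\rm jet}}\le G_0 . \tag{12}$$

Both ends are attained, the upper one by a pure $q\bar q$ background.

**Closed form.** We now insert Eq. (6) and set $\phi=0$. With $r=\sqrt{\mu_g/\mu_q}$,

$$w=\frac{2}{\rho_++\rho_-}=\frac{(\rho_+\rho_-)^{-1/2}}{\cosh[(N_+-N_-)\ln r]}\,.$$

Each factor $\rho^{-1/2}$ changes the mean of a Poisson distribution:

$$e^{-\mu_g}\frac{\mu_g^N}{N!}\;\rho^{-1/2}=e^{\,r\mu_g-\frac32\mu_g+\frac12\mu_q}\;\,e^{-r\mu_g}\frac{(r\mu_g)^N}{N!}\,.$$

Two independent Poisson variables of mean $r\mu_g$ differ by $k$ with probability $e^{-2r\mu_g}I_k(2r\mu_g)$. Therefore

$$G^2=e^{\,\mu_q(r-1)^2(2r+1)}\sum_{k=-\infty}^{\infty}\frac{e^{-2r\mu_g}I_k(2r\mu_g)}{\cosh(k\ln r)}\,. \tag{13}$$

In QCD $r=3/2$ and $2r\mu_g=9\lambda$, which gives Eq. (2).

Under the same distribution of $k$, the mean of $\cosh(k\ln\frac32)$ is $e^{3\lambda/4}$. Jensen's inequality then gives $G^2\ge e^{7\lambda/12}$ for all $\lambda$.

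For large $\lambda$ we use $I_k(x)\le I_0(x)$ and $\sqrt{2\pi x}\,e^{-x}I_k(x)\to1$. Dominated convergence gives

$$G^2\simeq\frac{e^{4\lambda/3}}{\sqrt{18\pi\lambda}}\sum_k\frac1{\cosh(k\ln\frac32)}\approx1.03\,\frac{e^{4\lambda/3}}{\sqrt\lambda}\,. \tag{14}$$

**Jet bins and total multiplicity.** We compare with the established initial-state observables on the $qg+gq$ background.

The $p_T$ of the hardest additional jet obeys Casimir scaling [18]. Let $x=e^{-\lambda}$, with $\lambda$ evaluated at the threshold $Q_0=p_T$. Its cumulative distributions are $x^{2C_A}$ for the signal and $x^{C_A+C_F}$ for the background. Even with infinitely many bins and no lower cutoff, Eq. (3) gives only

$$G_{\rm bins}^2=\int_0^1dx\,\frac{(6x^5)^2}{\frac{13}3x^{10/3}}=\frac{324}{299}\,. \tag{15}$$

The same limit holds for any other observable with this scaling.

The total count $N_++N_-$ is Poisson distributed, with mean $6\lambda$ for the signal and $13\lambda/3$ for the background. Its optimal use gives

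$$G_{\rm total}^2=\exp\frac{(6\lambda-13\lambda/3)^2}{13\lambda/3}=e^{25\lambda/39}. \tag{16}$$

The exponent in Eq. (14) is larger by a factor $52/25$. The background can produce a high total count from its gluon alone, whereas Eq. (9) is large only when both beams radiate strongly.

**Gluon-initiated background.** It remains to check that a powerful tagger cannot leave mainly $gg\to Zq\bar q$, the only tree-level $Z$+2 parton process with two incoming gluons.

In this step we take $u$ to be independent of the lepton decay angles. We also require a jet mass $m$ in the $Z$ window and prong momentum fractions $z$ and $\bar z=1-z$ above some $z_c$. The asymmetry cut of Ref. [3] corresponds to $z_c\approx0.083$. Otherwise the tagger is arbitrary.

As usual in a coherent shower, the development of the jet is determined by the momenta, flavors and total color of its prongs. The average of $u^2$ is then a non-negative function of these, common to all production processes. It therefore suffices to compare hard cross sections point by point in each color state.

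At leading power the $Z$ acts as a massless vector boson, because it couples to a conserved current. Let $a_f$ be the sum of its squared left- and right-handed couplings to flavor $f$. Let $k_{1,2}$ be the gluon momenta, $k_3$ the $Z$ momentum, and $p,\bar p$ the quark momenta. With $A_i=p\cdot k_i$ and $\bar A_i=\bar p\cdot k_i$, the known five-point amplitudes [19], summed over spins and colors, give

$$\sum|\mathcal M|^2=(N_c^2-1)\,a_fg_s^4\;\frac{\sum_{i=1}^3A_i\bar A_i(A_i^2+\bar A_i^2)}{\prod_{i=1}^3A_i\bar A_i}\left[N_c\frac{A_1\bar A_2+A_2\bar A_1}{k_1\cdot k_2}-\frac{p\cdot\bar p}{N_c}\right]. \tag{17}$$

The last term comes from the squared sum of the two color orderings. Projecting the pair onto a singlet selects this sum, with color factor $(N_c^2-1)/4N_c$, and replaces the bracket by $+\,p\cdot\bar p/N_c$.

Let $\hat s,\hat t,\hat u$ be the Mandelstam variables of $Z$+jet production, so that $\hat s\simeq m_H^2$ and $p_T^2=\hat t\hat u/\hat s$. For a collinear pair,

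$$\frac{A_i}{z}=\frac{\bar A_i}{\bar z}=-\frac{\hat t}{2},\ -\frac{\hat u}{2},\ \frac{\hat s}{2}\qquad(i=1,2,3).$$

The full bracket tends to $N_cz\bar z\,p_T^2$, while the singlet bracket is $m^2/2N_c$. The singlet fraction is thus $m^2/(18z\bar z\,p_T^2)$. The neglected $Z$-mass terms contribute to it at the same power or higher.

At leading power the pair is therefore an octet. Averaging over the 256 initial states gives

$$\overline{|\mathcal M|^2}_{gg}=\frac38\,a_fg_s^4\;\frac{z^2+\bar z^2}{z\bar z}\;\frac{\hat s^4+\hat t^4+\hat u^4}{\hat s^3\,\hat t\hat u}\,. \tag{18}$$

The same octet pair is produced by $q\bar q\to Zg$ followed by $g\to f\bar f$:

$$\overline{|\mathcal M|^2}_{q\bar q}=\frac49\,a_qg_s^4\;\frac{\hat t^2+\hat u^2}{\hat t\hat u}\;\frac{z^2+\bar z^2}{m^2}\,. \tag{19}$$

This has no azimuthal modulation. The nonzero amplitudes have opposite gluon and $Z$ helicities, so summing over the latter leaves the gluon without linear polarization.

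For $\xi=\hat t\hat u/\hat s^2\le1/4$ we have

$$\frac{\hat s^4+\hat t^4+\hat u^4}{\hat s^2(\hat t^2+\hat u^2)}=2+\frac{2\xi^2}{1-2\xi}\le\frac94\,.$$

Dividing Eq. (18) by Eq. (19) and using $a_f/a_q\le a_d/a_u\approx1.29$, we bound the ratio of the two cross sections at every point by

$$\kappa=\frac{243}{128}\,\frac{a_d}{a_u}\,\frac{m^2}{z_c(1-z_c)\,\hat s}\,\frac{\mathcal L_{gg}}{\mathcal L_{q\bar q}}\approx32\,\frac{m^2}{m_H^2}\,\frac{\mathcal L_{gg}}{\mathcal L_{q\bar q}}\,. \tag{20}$$

Here $m$ is taken at the upper edge of the window. The parton luminosity $\mathcal L_{q\bar q}$ includes all flavors and both orientations.

We compare the remaining singlet pairs with $q\bar q\to ZZ$. That process yields the same flavors and color state, with a positive density throughout the window and no power suppression. Relative to it, the $gg$ singlets are of order $m_Z^4/p_T^4$ at fixed couplings and luminosities.

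At tree level and fixed scattering angle we conclude that

$$\beta_{gg}\le\kappa+\text{higher powers of }m_Z/p_T, \tag{21}$$

uniformly over the taggers considered. This justifies $\phi=0$ in Eq. (2).

Eq. (20) is a worst-case bound and is numerically useful only above about 1 TeV. At lower masses $\phi$ must be supplied for the tagger at hand. In practice it must also cover residual $t\bar t$ events and the loop processes $gg\to ZZ,\,Zg$. Eq. (10) holds for any such $\phi<1$, although the gain cannot exceed $1/\sqrt\phi$.

**A test in data.** A gain can also be certified without knowing $p_g$ or $p_q$. This is in the spirit of methods that learn from unlabeled mixtures [20], but needs only one sample.

Let $x_\pm$ be any measure of activity on the two sides, for example the minijet counts. Suppose that in each background channel their means lie below the signal means by amounts $d_\pm\ge0$. Suppose also that their covariance within each channel is non-negative. These conditions allow flavor-dependent radiation and positively correlated activity from the underlying event.

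In the selected background, weighted by $u^2$, measure the mean $\bar T$ of $T=x_++x_-$ and the variances

$$V_{\rm sum}=\mathrm{Var}(x_++x_-),\qquad V_{\rm diff}=\mathrm{Var}(x_+-x_-).$$

Let bars on $d_\pm$ denote averages over channels. The law of total covariance gives

$$\mathrm{Cov}(x_+,x_-)\ge\overline{d_+d_-}-\bar d_+\bar d_-\ge-\bar d_+\bar d_- .$$

Hence

$$V_{\rm diff}-V_{\rm sum}=-4\,\mathrm{Cov}(x_+,x_-)\le(\bar d_++\bar d_-)^2,$$

and $\bar d_++\bar d_-$ is exactly the excess of $T$ in the signal. If $V_{\rm diff}>V_{\rm sum}$, choose

$$w'=1+\sqrt{V_{\rm diff}-V_{\rm sum}}\;\frac{T-\bar T}{V_{\rm sum}}\,.$$

Its second moment in the background equals $V_{\rm diff}/V_{\rm sum}$, and its mean in the signal is at least this large. Therefore

$$\frac{\mathcal S[uw']^2}{\mathcal S[u]^2}\ \ge\ \frac{\mathrm{Var}(x_+-x_-)}{\mathrm{Var}(x_++x_-)}\,. \tag{22}$$

Both the weight and the bound are fixed by background data alone. For Poisson counts in a balanced $qg+gq$ sample the ratio is $1+25\lambda/39$.

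Table 1 collects the gains. Its entries are values of the formulas above. The last row is the double Poisson sum $\langle w\rangle^{1/2}$ from Eqs. (6) and (9).

| Information added to the fat-jet analysis | $\lambda=1/3$ | $\lambda=2/3$ | $\lambda=1$ |
|---|---|---|---|
| Leading-jet $p_T$, upper limit, Eq. (15) | 1.04 | 1.04 | 1.04 |
| Total multiplicity, Eq. (16) | 1.11 | 1.24 | 1.38 |
| **Two-beam weight, Eq. (2)** | **1.14** | **1.35** | **1.61** |
| Two-beam weight, $\phi=0.1$ | 1.10 | 1.22 | 1.33 |

*Table 1: Factor gained in significance on the least favorable background, at double-logarithmic accuracy. The first three rows have $\phi=0$.*

To estimate $\lambda$ we use Ref. [10]. It finds that about half of the light-quark-induced events at a mass of 750 GeV have no jet above 25 GeV. Setting $e^{-2C_F\lambda}=1/2$ gives $\lambda\approx0.26$. Scaling with $\ln^2(m_H/Q_0)$ to $Q_0=10$ GeV suggests $\lambda\approx0.4$ at 750 GeV and $0.7$ at 3 TeV. The first two columns are thus the relevant ones for the LHC. For $\phi=0$ they correspond to factors of 1.3 and 1.8 in luminosity.

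These numbers are only indicative. Corrections of order $\alpha_sL$ are not small at the LHC, and finite acceptance reduces $\lambda$. Pile-up and the underlying event dilute the counts. If they add an independent Poisson number of minijets with mean $\nu$ on each side, Eq. (13) holds with $\mu_i\to\mu_i+\nu$. Like $S/\sqrt B$, Eq. (3) ignores systematic errors and assumes a sizeable background. Our weight is meant for gluon fusion, so weak boson fusion should keep its own category.

Better color tagging of the jet makes the beams more useful. Two-parton jets from $qg$ scattering cannot be color singlets, and singlets from $gg$ scattering are suppressed by Eq. (17). A tagger that keeps only singlet jets therefore leaves a $q\bar q$-initiated background at tree level and leading power. The available gain then rises to the upper end of Eq. (12), which is the value for the gold plated mode.

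## 4 Conclusions

The semi-leptonic $H\to ZZ$ search can be made more sensitive than any analysis of the leptons and the fat jet alone. Under the factorization (F), the weight in Eq. (9) multiplies the significance by at least $G>1$. It needs no knowledge of the tagger or the background composition beyond a bound on the $gg$ fraction, and no weight can guarantee more. We bounded that fraction at tree level by a multiple of $m_Z^2/m_H^2$, for arbitrary use of the substructure of a two-prong jet.

At double-logarithmic accuracy the weight depends on just two minijet counts. The gain in effective luminosity grows as $e^{4\lambda/3}/\sqrt\lambda$, compared with $e^{25\lambda/39}$ for the total multiplicity and a constant for jet bins. Its size at the LHC remains to be established beyond this approximation. Eq. (22) offers a direct first test, using the forward–backward fluctuations of minijet activity in existing $Z$+fat jet data.
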